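\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pack}{\chi^\star_\ell}

\title{A solution to a problem on list packing of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list assignment gives each vertex of a graph its own set of permitted colors. When all lists have size $k$, a full packing is a family of $k$ proper colorings from the lists in which every vertex receives each of its colors once. The list packing number $\pack$ is the least $k$ for which such a family exists whatever the lists are.

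We answer a question of Cambie, Cames van Batenburg, Davies, and Kang [\emph{Random Structures \& Algorithms} \textbf{64} (2024), 62--93] by showing that $\pack(G(n,1/2))=(1+o(1))n/(2\log_2n)$ with high probability. More generally, if $np\to\infty$ and $p$ is bounded away from $1$, then with high probability
\[
 \pack(G(n,p))=(1+o(1))\chi(G(n,p)).
\]
\end{abstract}

\section{Introduction}

We consider finite simple graphs. For $W\subseteq V(G)$, the subgraph induced by $W$ is $G[W]$. The chromatic number $\chi(G)$ is the least number of independent sets that partition $V(G)$. For a real $r\ge0$, a graph is $r$-degenerate if each of its nonempty subgraphs has a vertex of degree at most $r$. The vertices of such a graph can be ordered so that each has at most $r$ earlier neighbors. We put $[k]=\{1,\ldots,k\}$, and $\log$ without a subscript has base $e$.

A $k$-list assignment $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An $L$-coloring chooses a color from $L(v)$ for each $v$ so that adjacent vertices get different colors. A full packing consists of $k$ $L$-colorings such that, at each vertex $v$, every color of $L(v)$ occurs in exactly one of them. The choice number $\chi_\ell(G)$ is the least $k$ such that every $k$-list assignment has a coloring. The list packing number $\pack(G)$ is the least $k$ such that every $k$-list assignment has a full packing. Thus
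\[
 \chi(G)\le\chi_\ell(G)\le\pack(G).
\]

The random graph $G(n,p)$ has $n$ vertices, and each pair is an edge independently with probability $p=p(n)$. An event holds with high probability if its probability tends to $1$ as $n\to\infty$. Put
\[
 \kappa(n,p)=\frac{n\log(1/(1-p))}{2\log(np)}.
\]
The chromatic number of $G(n,p)$ is given by the following classical result.

\begin{known}[Bollob\'as \cite{Bol}, \L uczak \cite{Luc}; see {\cite[Chapter 7]{JLR}}]\label{thm:known}
Fix $p_0<1$. If $p\le p_0$ and $np\to\infty$, then with high probability
\[
 \chi(G(n,p))=(1+o(1))\kappa(n,p).
\]
\end{known}

Kahn (see \cite{Alon}) showed that the choice number of $G(n,1/2)$ has the same asymptotic value. This does not lead to a full packing. If we remove colorings one at a time from lists of size $k$, then the definition of $\chi_\ell$ guarantees only $k-\chi_\ell(G)+1$ of them. When $k$ is close to $\chi_\ell(G)$, almost all colors remain unused.

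Cambie, Cames van Batenburg, Davies, and Kang \cite{CCDK} began the systematic study of $\pack$. They raised the possibility that $\pack$ is asymptotic to $\chi_\ell$, and the problems at the end of their paper include the case of random graphs.

\begin{problem}[Cambie, Cames van Batenburg, Davies, and Kang \cite{CCDK}]
Is it true that, with high probability,
\[
 \pack(G(n,1/2))\le(1+o(1))\frac{n}{2\log_2n}\,?
\]
\end{problem}

The answer is yes, and it remains so throughout the range of Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:main}
Fix $p_0<1$. If $p\le p_0$ and $np\to\infty$, then with high probability
\[
 \pack(G(n,p))=(1+o(1))\frac{n\log(1/(1-p))}{2\log(np)}.
\]
In particular, $\pack(G(n,p))$ is asymptotic to $\chi(G(n,p))$.
\end{theorem}

The lists may be chosen after the graph is revealed, and $np$ may tend to infinity arbitrarily slowly. We do not treat the range $p\to1$ or the correspondence version of the problem.

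Theorem~\ref{thm:main} is derived from a deterministic statement. Its main hypothesis is that the chromatic number of an induced subgraph is bounded by an almost linear function of its order. It makes no assumption on the maximum degree.

\begin{theorem}\label{thm:finite}
For every $\eps\in(0,1)$ there is $k_0$ with the following property. Let $k\ge k_0$ be an integer and put $\delta=(\log k)^{-40}$. Let $G$ be a graph with $n\ge1$ vertices and at most $k^2n$ edges. Suppose that
\begin{equation}\label{eq:main}
 \chi(G[W])\le(1-\eps)k\frac{|W|}{n}+\delta k
 \qquad\text{for every }W\subseteq V(G),
\end{equation}
and that $G[W]$ is $\delta k$-degenerate whenever $|W|\le n/k$. Then every $k$-list assignment of $G$ has a full packing.
\end{theorem}

Complete graphs show that $1-\eps$ cannot be replaced by a constant greater than $1$. The two theorems are proved in Sections~\ref{sec:finite-proof} and~\ref{sec:main-proof}.

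\subsection{Related results}

Our argument shares its use of Hall's theorem with Zhang's proof \cite{Zhang} that a correspondence cover of a bipartite graph with cover degree $D$ has a full packing with $(1+o(1))D/\log D$ colors at each vertex. That proof builds on the availability matrices of \cite{CCDK}. Its key observation is that an entry of such a matrix can be spoiled only by the vertices that hold a conflicting color. A bound on the number of these vertices for each entry then excludes the all-zero submatrices in Hall's theorem, however large the degrees of the base graph are. We also work entry by entry and finish by excluding all-zero submatrices. The quantity we control is the chromatic number of the set of vertices that compete for an entry. Most of the proof is spent making these sets small.

The general bounds in \cite{CCDK} include $\pack(G)\le|V(G)|$, the bound $\pack(G)\le2r$ for $r$-degenerate graphs with $r\ge1$, and $\pack(G)\le(5+o(1))\chi_f(G)\log|V(G)|$, where $\chi_f$ is the fractional chromatic number. For $G(n,1/2)$ all of these are linear in $n$. Following an approximate result of Chakraborti and Tran \cite{CT}, Zhang \cite{ZhangOre} proved a conjecture of Loh and Sudakov which implies $\pack(G)\le(1+o(1))\Delta$ for graphs of maximum degree $\Delta$. For $G(n,p)$ this exceeds $\kappa(n,p)$ by a factor of order at least $\log(np)$.

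The order of magnitude of $\chi_\ell(G(n,p))$ was found by Alon, Krivelevich, and Sudakov \cite{AKS} and by Vu \cite{Vu}. Kahn's asymptotic formula was extended to $p\ge n^{-1/4+\eps}$ by Krivelevich \cite{Kri}, and to $p\ge n^{-1/3+\eps}$ by Krivelevich, Sudakov, Vu, and Wormald \cite{KSVW}. For recent progress, see Wang and Zeng \cite{WZ}. Kahn's argument rests on finding large independent sets in all large vertex sets, and we need the same property in Lemma~\ref{lem:large}. We include a proof of that lemma, but we claim no priority for it or for the consequence of Theorem~\ref{thm:main} for $\chi_\ell$.

Two further ideas are borrowed. Our construction in many small rounds is a form of R\"odl's nibble \cite{Rodl}. The use of bounded differences for the largest subgraph of given chromatic number, and the separate treatment of a small sparse exceptional set, go back to \L uczak \cite{Luc2}.

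\subsection{Proof outline}

We sketch the argument for Theorem~\ref{thm:finite}. Number the desired colorings by rows $i\in[k]$, and call a pair $(i,c)$ of a row and a color an entry. Each vertex $v$ needs a perfect matching between the rows and $L(v)$. The vertices that use any one entry must form an independent set.

The matchings grow in rounds. Each entry is handled at most once. At that time it is offered to a random color class of the set of vertices competing for it. Different entries are offered independently, so a single vertex sees a binomial random matrix.

Suppose that every vertex has a proportion $x$ of its rows and colors still free. We expect at most about $x^2n$ vertices to have both the row and the color of a given entry free. By \eqref{eq:main}, the entry can be offered to each of them with probability about $1/((1-\eps)x^2k)$. A vertex has $x^2k^2$ free entries, so the factors $x^2$ cancel. Spending a small proportion $\theta$ of all entries therefore gives each vertex about $\theta k/(1-\eps)$ offers, whatever the value of $x$. Hence $x$ can be brought down to about $(\log k)^{-3}$ while a positive proportion of the entries is still unspent.

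To justify the estimate $x^2n$, we divide the vertices into random teams in each round and give different teams different entries. The teams then act independently. Each vertex extends its matching in a uniformly random way, so the size of a competing set is a sum of independent terms with known means.

In the last round, the unspent entries give each free row and color of a vertex about $1/x$ offers, up to a constant factor. This is much more than $\log k$, so an all-zero submatrix of the size required by Hall's theorem is very unlikely. Since $n$ is not bounded in terms of $k$, some vertices may still fail. They lie in a set of at most $n/k$ vertices, which induces a sparse graph. We treat this set greedily, using entries that were kept for this purpose.

\section{Orderings and matchings}\label{sec:setup}

Fix a graph $G$ and a $k$-list assignment $L$. The rows are the elements of $[k]$, and the colors are the elements of $\bigcup_vL(v)$. A set of entries is a matching if no two of its members have the same row or the same color. Let $A$ be a set of rows and $B$ a set of colors. We identify a subset of $A\times B$ with the matrix that has ones at its members and zeros elsewhere. If $|A|=|B|$, a perfect matching of $A\times B$ is a matching of size $|A|$ contained in it.

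An ordering of $L(v)$ is a perfect matching $M_v$ of $[k]\times L(v)$. We read $(i,c)\in M_v$ as saying that the $i$th coloring gives color $c$ to $v$. A family of orderings is a full packing exactly when
\begin{equation}\label{eq:packing}
 M_u\cap M_v=\emptyset\qquad\text{for every edge }uv\text{ of }G.
\end{equation}

The matrix form of Hall's theorem is as follows.

\begin{lemma}[Hall's theorem; see \cite{CCDK,Zhang}]\label{lem:hall}
An $a\times a$ zero--one matrix contains no perfect matching if and only if it has an all-zero submatrix whose numbers of rows and columns sum to $a+1$. In particular, it contains a perfect matching if each row and each column has at most $a/2$ zeros.
\end{lemma}

The second assertion holds because one side of such a submatrix is longer than $a/2$.

Rows and colors will be divided into groups whose sizes are only approximately equal. The next lemma cuts such groups into square pieces.

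\begin{lemma}\label{lem:split}
Let $N\ge2$, $s\in\mathbb Z_N$, $\xi\ge1$, and $z\ge30N\xi$. For $g\in\mathbb Z_N$, let $A_g$ be disjoint sets of rows and $B_g$ disjoint sets of colors. Suppose that all their sizes are within $\xi$ of $z$, and that $\sum_g|A_g|=\sum_g|B_g|$. Then there are partitions $A_g=A_g'\cup A_g''$ and $B_g=B_g'\cup B_g''$ such that each of the $2N$ products
\[
 A_g'\times B_{g+s}',\qquad A_g''\times B_{g+s+1}''
\]
is a square with side at least $z/3$.
\end{lemma}

\begin{proof}
After relabeling the sets $B_g$, we may take $s=0$. Put $y_0=\lfloor z/2\rfloor$ and
\[
 y_{g+1}=y_g+|B_{g+1}|-|A_g|\qquad(0\le g<N).
\]
The two total sizes agree, so $y_N=y_0$. Also $|y_g-z/2|\le2N\xi+1$ for every $g$. Thus each of $y_g$, $|A_g|-y_g$, and $|B_g|-y_g$ is at least $z/2-4N\xi\ge z/3$. Choose $A_g'$ and $B_g'$ of size $y_g$. The recurrence gives $|A_g''|=|B_{g+1}''|$.
\end{proof}

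We call these products pieces. A choice of one perfect matching in each piece gives a perfect matching between $\bigcup_gA_g$ and $\bigcup_gB_g$.

\section{Probability estimates}\label{sec:probability}

We need three standard inequalities.

\begin{lemma}[Chernoff bounds; see {\cite[Chapter 2]{JLR}}]\label{lem:chernoff}
Let $X$ be binomial, let $y>0$, and let $0<\theta\le1$. If $\Exp X\le y$, then
\[
 \Prob(X\ge(1+\theta)y)\le e^{-\theta^2y/3}
 \qquad\text{and}\qquad
 \Prob(X\ge y)\le(e\,\Exp X/y)^y.
\]
If $\Exp X\ge y$, then $\Prob(X\le(1-\theta)y)\le e^{-\theta^2y/2}$.
\end{lemma}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:differences}
Let $X$ be a function of $m$ independent random variables, and suppose that changing one variable changes $X$ by at most $b$. For $y>0$, each of $\Prob(X\ge\Exp X+y)$ and $\Prob(X\le\Exp X-y)$ is at most $\exp(-2y^2/(mb^2))$.
\end{lemma}

\begin{lemma}[Finner \cite{Finner}]\label{lem:finner}
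Let $E_1,\ldots,E_M$ be events, each determined by a specified subset of a finite family of independent random variables. If every variable belongs to at most $\rho$ of these subsets, where $\rho\ge1$, then
\[
 \Prob(E_1\cap\cdots\cap E_M)\le\prod_{j=1}^M\Prob(E_j)^{1/\rho}.
\]
\end{lemma}

The next lemma describes what one vertex sees in one round. Part (iii) is the usual count of all-zero submatrices, as in \cite{CCDK,Zhang}.

\begin{lemma}\label{lem:matrix}
Let $F$ be an $a\times b$ matrix whose entries are independently one with probability $q$ and zero otherwise. Let $h$ be an integer with $1\le h\le\min\{a,b\}$.
\begin{enumerate}
\item[(i)] If $a(1-(1-q)^{b-h})\ge(1+\theta)h$, where $0<\theta\le1$, then the probability that $F$ contains no matching of size $h$ is at most $e^{-\theta^2h/4}$.
\item[(ii)] Choose $M$ uniformly among the matchings of size $h$ in $F$. If there are none, choose it uniformly among all matchings of size $h$ in the $a\times b$ array. Then the set of rows and the set of columns covered by $M$ are independent uniformly random sets of size $h$.
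\item[(iii)] If $a=b\ge2$ and $qa\ge6\log a$, then the probability that $F$ contains no perfect matching is at most $4ae^{-qa/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expose the rows one at a time and build a matching greedily until it has size $h$. Before exposing a row, select $b-h$ columns not covered by the current matching. Call the row successful if it has a one in a selected column. In that case add such an entry, unless the matching already has size $h$. Given the earlier rows, the probability of success is $1-(1-q)^{b-h}$. The number of successes is therefore binomial with mean at least $(1+\theta)h$. By Lemma~\ref{lem:chernoff}, it is less than $h$ with probability at most $\exp(-\theta^2h/(2+2\theta))\le e^{-\theta^2h/4}$.

For (ii), the distribution of $M$ is unchanged by any permutation of the rows and any permutation of the columns. These permutations act transitively on the pairs consisting of $h$ rows and $h$ columns.

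For (iii), apply Lemma~\ref{lem:hall}. For $1\le j\le(a+1)/2$, there are at most $2\binom aj\binom a{j-1}\le2a^{2j-1}$ submatrices with sides $j$ and $a+1-j$. Each has at least $ja/2$ entries. Since $a^2e^{-qa/2}\le1/2$, the probability that one of them is all zero is at most
\[
 \frac2a\sum_{j\ge1}\bigl(a^2e^{-qa/2}\bigr)^j\le4ae^{-qa/2}.\qedhere
\]
\end{proof}

\section{Competing sets}\label{sec:process}

In this section, $G$, $k$, and $\eps$ satisfy the hypotheses of Theorem~\ref{thm:finite}, $L$ is a $k$-list assignment, and $n\ge k/2$. We assume that $k$ is large in terms of $\eps$. Asymptotic notation refers to $k\to\infty$ with $\eps$ fixed, uniformly in $G$ and $L$. Put
\begin{gather*}
 \lambda=\lceil\log k\rceil,\qquad T=\lambda^4,\qquad t^*=T-\lambda,\qquad
 P=\lambda^{24},\qquad P^*=\lceil\eps PT/10\rceil,\\
 N=PT+2P^*+2,\qquad \mu=k/N,\qquad h=\lfloor\mu/T\rfloor,\qquad x_t=1-t/T.
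\end{gather*}
For $0\le t\le t^*$, these definitions give
\begin{equation}\label{eq:parameters}
 \begin{gathered}
 PT\le N\le(1+\eps/4)PT\le2\lambda^{28},\qquad x_t\ge x_{t^*}=\lambda^{-3},\\
 x_t\mu\ge\frac{k}{2\lambda^{31}},\qquad
 \frac{k}{\lambda^{33}}\le h\le\frac{x_t\mu}{\lambda}.
 \end{gathered}
\end{equation}

Partition the rows into sets $R_g$, $g\in\mathbb Z_N$, whose sizes differ by at most one. Given a partition of the colors into sets $C_g$, $g\in\mathbb Z_N$, call a vertex $v$ balanced if
\[
 \bigl||L(v)\cap C_g|-\mu\bigr|\le k^{2/3}\qquad\text{for every }g.
\]
Let $Z_0$ consist of the unbalanced vertices and all their neighbors.

\begin{lemma}\label{lem:balanced}
The sets $C_g$ can be chosen so that $|Z_0|\le n/(2k)$.
\end{lemma}

\begin{proof}
Place each color in a uniformly random set, independently. By Lemma~\ref{lem:differences}, a given vertex is unbalanced with probability at most $2N\exp(-2k^{1/3})\le k^{-5}$. Hence
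\[
 \Exp|Z_0|\le k^{-5}\bigl(n+2|E(G)|\bigr)\le\frac{3n}{k^3}\le\frac n{2k}.\qedhere
\]
\end{proof}

Fix such a partition. For $s\in\mathbb Z_N$, diagonal $s$ is the set $\bigcup_g(R_g\times C_{g+s})$. The diagonals partition the entries. Put $P_t=P$ for $0\le t<t^*$, and $P_{t^*}=P^*$. For $j\in[P_t]$, define $D(t,j)$ to be
\begin{itemize}
\item diagonal $tP+j-1$, if $t<t^*$;
\item the union of diagonals $PT+2j-2$ and $PT+2j-1$, if $t=t^*$.
\end{itemize}
The sets $D(t,j)$ are pairwise disjoint. None of them meets diagonals $N-2$ and $N-1$, which we call the reserved diagonals. Finally, put
\[
 q_t=\frac{P}{(1-\eps/2)x_t^2k}\quad(t<t^*),
 \qquad
 q_{t^*}=\frac{P^*}{3x_{t^*}^2k}.
\]
Then $q_t\le\lambda^{34}/k$ for every $t$. In particular,
\begin{equation}\label{eq:q-small}
 q_t<1,\qquad \delta kq_t=o(1).
\end{equation}

\smallskip
\noindent\textit{The random process.}

Each balanced vertex $v$ holds a matching $M_v\subseteq[k]\times L(v)$, which is initially empty. A row, or a color of $L(v)$, is free at $v$ if $M_v$ does not cover it. For an entry $f=(i,c)$, let $W_t(f)$ be the set of balanced vertices $v$ with $c\in L(v)$ at which both $i$ and $c$ are free when round $t$ begins. Round $t$, for $t=0,\ldots,t^*$, has three steps.

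\begin{enumerate}
\item Each balanced vertex independently chooses a uniform $j\in[P_t]$. The vertices that choose $j$ form the team $V_{t,j}$.

\item For each $j$ and each $f\in D(t,j)$, the competing set of $f$ is $W=W_t(f)\cap V_{t,j}$. Call $f$ overloaded if $q_t\chi(G[W])>1$. If $f$ is not overloaded, fix a partition of $W$ into $\chi(G[W])$ independent sets. Offer $f$ to the vertices of at most one of these sets, choosing each set with probability $q_t$. If $f$ is overloaded, offer it to all of $W$ with probability $q_t$, and otherwise to no vertex. These choices are independent for different entries.

\item Let $v\in V_{t,j}$. Let $A_g$ be the set of its free rows in $R_g$, and $B_g$ the set of its free colors in $C_g$.

Suppose first that $t<t^*$ and that $D(t,j)$ is diagonal $s$. The blocks of $v$ are the $N$ products $A_g\times B_{g+s}$. In each block, $v$ adds to $M_v$ a uniformly random matching of size $h$ made of entries offered to it. If a block has no such matching, then $v$ is marked as failed and adds a uniformly random matching of size $h$ from the whole block. These choices are independent for different vertices and blocks. A failed vertex continues to take part in later rounds.

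Suppose now that $t=t^*$ and that $D(t,j)$ consists of diagonals $s$ and $s+1$. Apply Lemma~\ref{lem:split} to the sets $A_g,B_g$, by a fixed rule that does not depend on the offers. If every piece has a perfect matching made of entries offered to $v$, add one from each piece to $M_v$. Otherwise mark $v$ as failed.
\end{enumerate}

We check that step 3 is well defined. In each round before the last, a balanced vertex covers exactly $h$ new rows in each $R_g$ and exactly $h$ new colors in each $C_g$. Since $|th-t\mu/T|\le T\le k^{2/3}$, at the start of round $t$ we have
\begin{equation}\label{eq:free}
 \bigl||A_g|-x_t\mu\bigr|\le2k^{2/3},\qquad
 \bigl||B_g|-x_t\mu\bigr|\le2k^{2/3},\qquad
 \sum_g|A_g|=\sum_g|B_g|.
\end{equation}
By \eqref{eq:parameters}, every block has more than $h$ rows and more than $h$ colors. In the last round, Lemma~\ref{lem:split} applies with $z=x_{t^*}\mu$ and $\xi=2k^{2/3}$.

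The history at time $t$ is the outcome of all rounds before round $t$. A vertex belongs to the competing set of every entry in its blocks or pieces. Step 2 therefore has the following property, whether or not some entries are overloaded.
\begin{quote}
$(*)$ Given the history at time $t$ and the teams of round $t$, the entries in the blocks or pieces of a fixed vertex are offered to it independently, each with probability $q_t$.
\end{quote}

\begin{lemma}\label{lem:failure}
Each balanced vertex fails with probability at most $k^{-3}$.
\end{lemma}

\begin{proof}
Condition on the history at time $t$ and the teams of round $t$, and use $(*)$.

Let $t<t^*$, and consider a block with $a$ rows and $b$ colors. By \eqref{eq:parameters} and \eqref{eq:free}, both $a$ and $b$ are $(1+o(1))x_t\mu$, and $h=o(b)$. Since $x_tN\ge\lambda P$, we also have $bq_t=O(1/\lambda)$. Hence
\[
 a\bigl(1-(1-q_t)^{b-h}\bigr)
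 =(1+o(1))abq_t
 =(1+o(1))\frac{\mu P}{(1-\eps/2)N}.
\]
The last fraction is at least
\[
 \frac{\mu}{(1-\eps/2)(1+\eps/4)T}\ge(1+\eps/4)h.
\]
By Lemma~\ref{lem:matrix}(i) with $\theta=\eps/5$, the block causes a failure with probability at most $e^{-\eps^2h/100}$.

In the last round, a piece has side $a$ with $x_{t^*}\mu/3\le a\le k$. Thus
\[
 aq_{t^*}\ge\frac{P^*}{9x_{t^*}N}\ge\frac{\eps\lambda^3}{180}\ge6\log a.
\]
By Lemma~\ref{lem:matrix}(iii), the piece causes a failure with probability at most $4ke^{-\eps\lambda^3/360}$.

Over all rounds, a vertex has at most $TN$ blocks and $2N$ pieces. Its failure probability is therefore at most
\[
 TNe^{-\eps^2h/100}+8Nk\,e^{-\eps\lambda^3/360}\le k^{-3}.\qedhere
\]
\end{proof}

It remains to control the competing sets.

\begin{lemma}\label{lem:overload}
With probability $1-o(1)$, no entry is overloaded.
\end{lemma}

\begin{proof}
Call an entry heavy if its color lies in more than $\delta n$ lists. The competing set $W$ of any other entry has at most $\delta n$ vertices. Then $\chi(G[W])\le2\delta k$ by \eqref{eq:main}, and the entry is not overloaded by \eqref{eq:q-small}. The lists have total size $kn$, so there are at most $k^2/\delta\le k^3$ heavy entries.

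Put $\eta=\lambda^{-11}$. Let $\mathcal A_t$ be the event that
\[
 |W_t(f)|\le(x_t^2+t\eta)n\qquad\text{for every heavy }f.
\]
The event $\mathcal A_0$ always holds. Since $t\eta\le\lambda^{-7}\le x_t^2/\lambda$, the event $\mathcal A_t$ implies $|W_t(f)|\le(1+1/\lambda)x_t^2n$ for every heavy $f$. Let $\mathcal B_t$ be the event that
\[
 |V_{t,j}|\le\frac{2n}{P_t}
 \qquad\text{and}\qquad
 |W_t(f)\cap V_{t,j}|\le\Bigl(1+\frac3\lambda\Bigr)\frac{x_t^2n}{P_t}
\]
for every $j\in[P_t]$ and every heavy $f$.

\smallskip
\noindent\textit{The event $\mathcal B_t$ excludes overloaded entries.}

Suppose that $\mathcal B_t$ holds, and let $W$ be the competing set of a heavy entry in round $t$. By \eqref{eq:main} and \eqref{eq:q-small},
\[
 q_t\chi(G[W])\le(1-\eps)\frac{q_tx_t^2k}{P_t}+o(1).
\]
The right side is $(1-\eps)/(1-\eps/2)+o(1)$ if $t<t^*$, and $(1-\eps)/3+o(1)$ if $t=t^*$. In both cases it is less than $1$.

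\smallskip
\noindent\textit{From $\mathcal A_t$ to $\mathcal B_t$.}

Condition on a history at time $t$ satisfying $\mathcal A_t$. The sizes in the definition of $\mathcal B_t$ are binomial, with means at most $n/P_t$ and $(1+1/\lambda)x_t^2n/P_t$, respectively. As $n\ge k/2$, we have $x_t^2n/P_t\ge k/(2\lambda^{34})$. Apply Lemma~\ref{lem:chernoff} with $\theta=1$ for the teams and $\theta=1/\lambda$ for the intersections. The conditional probability that $\mathcal B_t$ fails is at most
\begin{equation}\label{eq:B}
 2Nk^3\exp\Bigl(-\frac{k}{6\lambda^{36}}\Bigr).
\end{equation}

\smallskip
\noindent\textit{From $\mathcal A_t$ and $\mathcal B_t$ to $\mathcal A_{t+1}$.}

Let $t<t^*$. Condition on a history and on teams satisfying $\mathcal A_t$ and $\mathcal B_t$. Fix a heavy entry $f=(i,c)$ and a vertex $v\in W_t(f)$. Let $a$ be the number of rows free at $v$ in the group containing $i$, and let $b$ be the number of colors free at $v$ in the group containing $c$.

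By $(*)$, the matchings that $v$ chooses in different blocks are independent, and Lemma~\ref{lem:matrix}(ii) applies to each of them. Whether or not $i$ and $c$ lie in the same block, the probability that both remain free is therefore $(1-h/a)(1-h/b)$. By \eqref{eq:parameters} and \eqref{eq:free}, both $h/a$ and $h/b$ equal $1/(Tx_t)+O(k^{-1/4})$. Since $1-1/(Tx_t)=x_{t+1}/x_t$, it follows that
\[
 \Prob\bigl(v\in W_{t+1}(f)\bigr)\le\Bigl(\frac{x_{t+1}}{x_t}\Bigr)^2+\frac\eta2.
\]
Summing over $v\in W_t(f)$ and using $\mathcal A_t$, we get
\[
 \Exp|W_{t+1}(f)|\le\Bigl(x_{t+1}^2+t\eta+\frac\eta2\Bigr)n.
\]

Under our conditioning, $|W_{t+1}(f)\cap V_{t,j}|$ is determined by the offers of the entries in $D(t,j)$ and by the choices of the vertices of $V_{t,j}$ in step 3. These $P$ random variables, one for each $j$, are thus independent. Each lies in $[0,2n/P]$, and their sum is $|W_{t+1}(f)|$. Lemma~\ref{lem:differences} shows that this sum exceeds its mean by $\eta n/2$ or more with probability at most $e^{-\eta^2P/8}=e^{-\lambda^2/8}$. So the conditional probability that $\mathcal A_{t+1}$ fails is at most
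\begin{equation}\label{eq:A}
 k^3e^{-\lambda^2/8}.
\end{equation}

Consider the first of the events $\mathcal A_0,\mathcal B_0,\mathcal A_1,\mathcal B_1,\ldots,\mathcal B_{t^*}$ that fails. The probability that there is one is at most $T$ times the sum of \eqref{eq:B} and \eqref{eq:A}, which is $o(1)$. If there is none, then no entry is overloaded.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first establish two properties of $G(n,p)$. We then deduce Theorem~\ref{thm:finite} from Section~\ref{sec:process}, and check its hypotheses to obtain Theorem~\ref{thm:main}.

\subsection{Induced subgraphs of random graphs}\label{sec:random}

In this subsection and in Section~\ref{sec:main-proof}, asymptotic notation refers to $n\to\infty$. Assume that $p\le p_0<1$ and $np\to\infty$, and put
\[
 d=np,\qquad \kappa=\kappa(n,p),\qquad
 w=\Bigl\lceil\frac{n}{(\log d)^{43}}\Bigr\rceil,\qquad
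 r=\frac{d}{(\log d)^{42}}.
\]
Since $n\ge d$, both $w$ and $r$ tend to infinity.

\begin{lemma}\label{lem:small}
With high probability, every subgraph of $G(n,p)$ with at most $w$ vertices is $r$-degenerate.
\end{lemma}

\begin{proof}
It suffices to show that no set of $j$ vertices, $1\le j\le w$, spans at least $rj/2$ edges. For these $j$ we have $ejp/r\le2e/\log d\le1/2$. By Lemma~\ref{lem:chernoff}, the probability that such a set of size $j$ exists is at most
\[
 \left[\frac{en}{j}\Bigl(\frac{ejp}{r}\Bigr)^{r/2}\right]^j
 \le\left[\frac{e^2d}{r}\,2^{1-r/2}\right]^j.
\]
The last bracket tends to zero, so the sum over $j\ge1$ does as well.
\end{proof}

\begin{lemma}\label{lem:large}
Fix $\eps\in(0,1)$. With high probability, every set of $w$ vertices of $G(n,p)$ contains an independent set of size at least $(1-\eps)n/\kappa$.
\end{lemma}

\begin{proof}
Call a vertex set poor if it contains no independent set of that size. Put
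\[
 m=\Bigl\lfloor\frac{n}{(\log d)^{87}}\Bigr\rfloor,
 \qquad
 K=\Bigl\lfloor\Bigl(1+\frac\eps2\Bigr)\frac{\kappa m}{n}\Bigr\rfloor.
\]
Then $mp\to\infty$ and $\log(mp)=(1+o(1))\log d$. Hence $\kappa(m,p)=(1+o(1))\kappa m/n$, and this quantity tends to infinity.

Fix a set $U$ of $m$ vertices. Let $Y$ be the largest size of a subset of $U$ that induces a $K$-colorable graph. By Theorem~\ref{thm:known}, $Y=m$ with high probability, so $\Exp Y\ge(1-\eps/4)m$ for large $n$. Order $U$, and regard the edges from each vertex to the earlier vertices as one random variable. Changing one of these $m$ independent variables changes $Y$ by at most one. If $U$ is poor, then
\[
 Y\le K(1-\eps)\frac n\kappa\le\Bigl(1-\frac\eps2\Bigr)m.
\]
Lemma~\ref{lem:differences} gives
\begin{equation}\label{eq:poor}
 \Prob(U\text{ is poor})\le e^{-\eps^2m/8}.
\end{equation}

Now fix a set $W$ of $w$ vertices. If $W$ is poor, then so are all its $\binom wm$ subsets of size $m$. Each pair of vertices of $W$ lies in $\binom{w-2}{m-2}$ of these subsets, and
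\[
 \binom wm\Big/\binom{w-2}{m-2}=\frac{w(w-1)}{m(m-1)}\ge\frac{w^2}{m^2}.
\]
Apply Lemma~\ref{lem:finner} to the edge indicators. Using \eqref{eq:poor} and $w^2/m\ge n\log d$, we obtain
\[
 \Prob(W\text{ is poor})\le\exp\Bigl(-\frac{\eps^2w^2}{8m}\Bigr)
 \le\exp\Bigl(-\frac{\eps^2n\log d}{8}\Bigr).
\]
There are at most $2^n$ choices of $W$, and $d\to\infty$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:finite-proof}

\begin{proof}
Let $L$ be a $k$-list assignment. An ordering at a neighbor of $v$ forbids at most one entry in each row and each column of $[k]\times L(v)$. If $n<k/2$, then Lemma~\ref{lem:hall} lets us choose orderings satisfying \eqref{eq:packing} one vertex at a time, as in \cite{CCDK}. So assume that $n\ge k/2$, and run the process of Section~\ref{sec:process}.

By Lemma~\ref{lem:failure} and Markov's inequality, more than $n/(2k)$ vertices fail with probability at most $2/k^2$. Together with Lemma~\ref{lem:overload}, this gives an outcome in which at most $n/(2k)$ vertices fail and no entry is overloaded. Fix such an outcome. Let $Z$ be the union of $Z_0$ and the set of failed vertices. By Lemma~\ref{lem:balanced}, $|Z|\le n/k$.

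Every vertex $v\notin Z$ is balanced and has not failed. Thus $M_v$ is an ordering of $L(v)$ consisting of entries offered to $v$. Each entry is offered in at most one round, and then to an independent set. Hence \eqref{eq:packing} holds for all edges with both ends outside $Z$. Moreover, these orderings avoid the reserved diagonals.

Discard the matchings held by vertices of $Z$. The graph $G[Z]$ is $\delta k$-degenerate, so we can list $Z$ so that each vertex has at most $\delta k$ earlier neighbors in $Z$. We choose new orderings in this order. When we reach $v$, forbid the entries used by its earlier neighbors in $Z$. At most $\delta k$ entries are forbidden in each row and each column.

If $v$ is unbalanced, Lemma~\ref{lem:hall} gives an ordering of $L(v)$ with no forbidden entry. If $v$ is balanced, apply Lemma~\ref{lem:split} with
\[
 A_g=R_g,\qquad B_g=L(v)\cap C_g,\qquad s=N-2,\qquad z=\mu,\qquad \xi=k^{2/3}.
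\]
The pieces lie in the reserved diagonals. Each has side at least $\mu/3\ge2\delta k$, so Lemma~\ref{lem:hall} gives a perfect matching of it with no forbidden entry. Let $M_v$ be the union of these matchings.

By construction, \eqref{eq:packing} now holds for all edges inside $Z$. Finally, let $uv$ be an edge with $u\in Z$ and $v\notin Z$. All neighbors of unbalanced vertices lie in $Z_0$, so $u$ is balanced. Hence $M_u$ lies in the reserved diagonals, which $M_v$ avoids. Thus \eqref{eq:packing} holds for every edge, and the orderings form a full packing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\begin{proof}
Let $G=G(n,p)$, and keep the notation of Section~\ref{sec:random}. The lower bound follows from $\pack(G)\ge\chi(G)$ and Theorem~\ref{thm:known}. For the upper bound, fix $\eps\in(0,1/10)$ and put
\[
 k=\lceil(1+4\eps)\kappa\rceil,\qquad \delta=(\log k)^{-40}.
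\]
Since $p\le p_0$, we have $k=\Theta(d/\log d)$ and $\delta k=\Theta(d/(\log d)^{41})$. For large $n$, therefore,
\begin{equation}\label{eq:check}
 k\ge k_0,\qquad r+1\le\delta k,\qquad n/k\le w,
\end{equation}
where $k_0$ is given by Theorem~\ref{thm:finite}. The expected number of edges is at most $dn/2=o(k^2n)$. So, with high probability, $G$ has at most $k^2n$ edges and satisfies the conclusions of Lemmas~\ref{lem:small} and~\ref{lem:large}. Assume that it does.

By Lemma~\ref{lem:small} and \eqref{eq:check}, every set of at most $n/k$ vertices induces a $\delta k$-degenerate graph. To verify \eqref{eq:main}, let $W\subseteq V(G)$. While at least $w$ vertices of $W$ remain, remove an independent set of size at least $(1-\eps)n/\kappa$. The vertices left at the end induce an $r$-degenerate graph, which can be colored with at most $r+1$ colors. Since $(1-\eps)^2(1+4\eps)\ge1$, we obtain
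\[
 \chi(G[W])\le\frac{\kappa|W|}{(1-\eps)n}+r+1
 \le(1-\eps)k\frac{|W|}{n}+\delta k.
\]
Theorem~\ref{thm:finite} now gives $\pack(G)\le\lceil(1+4\eps)\kappa\rceil$. As $\eps$ can be taken arbitrarily small and $\kappa\to\infty$, the theorem follows.
\end{proof}

\end{document}
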